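\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\gS}{\Sigma}
\newcommand{\de}{\partial}
\newcommand{\gra}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}
\title{Quermassintegral Inequalities for Hypersurfaces\\ with Boundary in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the complete family of Alexandrov-Fenchel inequalities for convex
hypersurfaces with free boundary, or with a constant acute contact angle, in a
geodesic ball of a space form. The quermassintegrals involved carry boundary
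terms of Gauss-Bonnet type.
\end{abstract}

This paper concerns sharp inequalities between curvature integrals of a convex
hypersurface whose boundary lies on a sphere. Analytically, the question leads to
a deformation problem with a Robin condition on an umbilic boundary. It may be
viewed as an extrinsic counterpart of the problems for the Schouten tensor studied
by Chen \cite{Chen09}.

Let $(M,g)$ be the simply connected space form of dimension $n+1\geq 3$ and
curvature $c$. Let $B$ be the geodesic ball with center $o$ and radius $R$, where
$R<\pi/(2\sqrt c)$ if $c>0$. We denote the principal curvature of $\de B$ by
$\gk_0$ and fix $\theta\in(0,\frac\pi2]$. A \emph{capillary hypersurface} is a
smooth compact connected embedded hypersurface $\gS$, with interior in $B$ and
nonempty boundary on $\de B$, which cuts off a domain $\Omega\subset B$ with
interior angle $\theta$ along $\de\gS$. The case $\theta=\frac\pi2$ is the free
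boundary case. We call $\gS$ \emph{convex} if $\Omega$ is convex, and we put
$D=\overline\Omega\cap\de B$.

We write $\nu$, $h$ and $S$ for the outer unit normal, the second fundamental form
and the shape operator of $\gS$. Let $\gs_k$ be the $k$th elementary symmetric
function of the principal curvatures, and let $H_k=\binom nk^{-1}\gs_k$. For each
$\tau\geq0$ there is, up to rotations about $o$, exactly one totally umbilic
capillary hypersurface $C_\tau$ with $S=\tau I$. We call it a \emph{cap}.

The integral $\int_\gS\gs_m$ has to be corrected on the boundary. Let $L$ be the
second fundamental form of $\de\gS=\de D$ in $\de B$, and let
$L_\theta=\sin\theta\,L-\gk_0\cos\theta\,I$. For $0\leq m\leq n-1$, define
constants $a_{m,i}$ by the polynomial identity
\begin{equation}\label{e:a}
 \gk_0\,\gs_{m-1}(L_\theta)-\cos\theta\,\gs_m(L_\theta)=\sum_{i=0}^m a_{m,i}\,\gs_i(L),
\end{equation}
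where $\gs_{-1}=0$. Starting from $Q_{-1}=W_{-1}=0$, $Q_0=|D|$ and $W_0=|\Omega|$,
define
\begin{align}
 (i+1)\,Q_{i+1}&=\oint_{\de\gS}\gs_i(L)+(c+\gk_0^2)(n-i)\,Q_{i-1},\label{e:Q}\\
 (m+1)\,W_{m+1}&=\int_\gS\gs_m+\sum_{i=0}^m a_{m,i}\,Q_i+c\,(n-m+1)\,W_{m-1}.\label{e:W}
\end{align}
We call $W_0,\cdots,W_n$ the \emph{quermassintegrals} of $\gS$. Our main result
is the following.

\begin{theorem}\label{t:main}
Let $\gS$ be a convex capillary hypersurface in $B$ and let $0\leq l<k\leq n$.
Then there is a unique $\tau\geq0$ with $W_l(\gS)=W_l(C_\tau)$, and
$$W_k(\gS)\geq W_k(C_\tau).$$
Equality holds if and only if $\gS$ is a cap.
\end{theorem}

In the Euclidean ball, the quermassintegrals were introduced by Scheuer-Wang-Xia
\cite{SWX22} for $\theta=\frac\pi2$ and by Weng-Xia \cite{WeX22} for other angles.
These authors proved the case $k=n$ of Theorem~\ref{t:main} by a locally
constrained inverse curvature flow. For the case $l=0$, see Hu-Wei-Yang-Zhou
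\cite{HWYZ23}. To our knowledge, the cases $1\leq l<k\leq n-1$ have remained open,
even for free boundary hypersurfaces in the Euclidean ball. In a Euclidean
half-space the whole family is known; see Mei-Wang-Weng-Xia \cite{MWWX25}, who use
mixed volumes of capillary bodies. For convex bodies in the sphere and in
hyperbolic space, with no boundary condition, the inequalities were recently proved
by Luo-Wei-Zhou \cite{LWZ26} and Wei-Zhang \cite{WZ26}, respectively.

The first of the remaining cases, $l=1$ and $k=2$, is the Minkowski inequality.

\begin{corollary}\label{c:mink}
Among convex capillary hypersurfaces in the Euclidean unit ball with a given value
of $|\gS|-\cos\theta\,|D|$, the quantity
$$\int_\gS\gs_1-\sin\theta\cos\theta\,|\de\gS|+\big(1+(n-1)\cos^2\theta\big)|D|$$
is minimized by the caps, and only by them.
\end{corollary}

The boundary terms in (\ref{e:W}) are chosen so that the following holds.

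\begin{theorem}\label{t:variation}
If $\gS_t$ is a smooth family of capillary hypersurfaces with normal speed $f$, then
$$\frac d{dt}W_k(\gS_t)=\int_{\gS_t}\gs_k\,f,\qquad 0\leq k\leq n.$$
\end{theorem}

For $c=0$, this formula is due to \cite{SWX22}, \cite{WeX22}, whose functionals
agree with ours up to normalization.

We need some notation for the next result. Let $\sn$ solve $\sn''=-c\,\sn$ with
$\sn(0)=0$ and $\sn'(0)=1$. Let $\cn=\sn'$ and $\rho(r)=\int_0^r\sn$. In polar
coordinates $(r,\omega)$ about $o$, and for a unit vector $e\in T_oM$, put
$$V=\sn(r)\ip\omega e,\qquad q=\cn(R)\rho(r)+\rho(R),\qquad X=V\gra q-q\gra V.$$
Up to a constant factor, $X$ is the conformal Killing field of Wang-Xia
\cite{WX19}. On $\gS$, define
$$U=\ip X\nu,\qquad
V_\theta=V+\sn(R)\cos\theta\,\ip{\cn(r)\gra V+cV\gra\rho}{\nu}.$$

\begin{theorem}\label{t:mixed}
Let $\gS$ be a capillary hypersurface with $S>0$. For a suitable $e$, there are
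convex bodies $K_0,K_1\subset\R^{n+1}$ such that
\begin{equation}\label{e:mixed}
 \int_\gS U H_m=A_m,\qquad \int_\gS V_\theta H_m=A_{m+1},\qquad 0\leq m\leq n,
\end{equation}
where $A_m/(n+1)$ is the mixed volume of $n+1-m$ copies of $K_0$ and $m$ copies
of $K_1$. In particular,
\begin{equation}\label{e:AF}
 A_m^2\geq A_{m-1}A_{m+1},\qquad 1\leq m\leq n.
\end{equation}
\end{theorem}

The identities $\int UH_m=\int V_\theta H_{m-1}$ contained in (\ref{e:mixed}) are
Minkowski formulas of the kind found in \cite{WX19}, \cite{WeX22}. For closed
hypersurfaces in space forms, the analogue of (\ref{e:AF}) with $m=1$ is due to
Xia \cite{Xia16}. See Xu \cite{Xu26} for further inequalities between weighted
curvature integrals.

Our approach has some features in common with \cite{Chen09}. There $\int\gs_k(A_g)$ is
completed by a boundary integral modeled on the Gauss-Bonnet formula, so that it
becomes variational. On an umbilic boundary, a Neumann condition makes the normal
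direction an eigenvector of the curvature tensor. The metric is then deformed
within this Neumann class, and the boundary is handled by exact identities rather
than by barrier functions. Theorem~\ref{t:variation} is an analogous variational
formula for hypersurfaces. The boundary condition also does the work in
Theorem~\ref{t:mixed}. It forces two auxiliary hypersurfaces to end on a common
hyperplane, so the boundary contributes nothing to their mixed volumes.

We then move $\gS$ with normal speed $V_\theta-\gl(t)U$. This is a conformal
motion of $M$ combined with the parallel motion of the conformal metric $V^{-2}g$.
The speed is that of a flow of Guan-Li type \cite{GL15}, \cite{WX19}, with the
curvature function replaced by an average. The resulting equation is of first
order. For this reason the second derivative estimates of \cite{Chen09} are not
needed, and the curvature is controlled up to the boundary by an ordinary
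differential equation.

We remark that both convexity and the restriction $\theta\leq\frac\pi2$ are used
in Lemma~\ref{l:position}. We prove nothing about obtuse angles or nonconvex
hypersurfaces.

The plan is as follows. Section~\ref{s:backgd} collects background material.
Theorem~\ref{t:variation} is proved in Section~\ref{s:variation} and
Theorem~\ref{t:mixed} in Section~\ref{s:mixed}. Section~\ref{s:main} contains the
deformation and the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:mink}.

\section{Background}\label{s:backgd}

Throughout, $\gra$ is the connection of $M$. Let $x=\sn(r)\omega\in\R^{n+1}$ and
$x_0=\cn(r)=1-c\rho$. We choose the axes so that $V=x_{n+1}$, and we write
$x'=(x_1,\cdots,x_n)$. For $1\leq i,j\leq n+1$, we have
\begin{gather}
 x_0^2+c|x|^2=1,\qquad g=\sum dx_i^2+c\,d\rho^2,\qquad
 \sum x_i\gra x_i=x_0\gra\rho,\label{e:id1}\\
 \gra^2x_i=-c\,x_i\,g,\qquad \gra^2\rho=x_0\,g,\label{e:id2}\\
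 \ip{\gra x_i}{\gra x_j}=\delta_{ij}-c\,x_ix_j,\qquad
 \ip{\gra x_i}{\gra\rho}=x_0x_i,\qquad |\gra\rho|^2=|x|^2.\label{e:id3}
\end{gather}
Let $y=\rho-\rho(R)$, so that $\overline B=\{y\leq0\}$. Then
\begin{equation}\label{e:q}
\begin{gathered}
 q=|x|^2-x_0y,\qquad cq+\cn(R)x_0=1,\qquad \cn(R)|x|^2-qx_0=y,\\
 q-\sn(R)\sn(r)=\rho(R-r)\geq0.
\end{gathered}
\end{equation}
On $\overline B$ we have $x_0>0$ and $q\geq\rho(R)>0$.

For a unit vector $\nu$ and a function $\phi$, let $\phi_\nu=\ip{\gra\phi}\nu$.
We use the abbreviations
$$u=\rho_\nu,\qquad v=V_\nu,\qquad \beta=\sn(R)\cos\theta,\qquad z=u+\beta,\qquad
\zeta=x_0v+cuV.$$
With these,
\begin{equation}\label{e:U}
 U=\cn(R)uV-qv,\qquad V_\theta=V+\beta\zeta,\qquad q\zeta=uV-x_0U.
\end{equation}
The capillary boundary condition reads
\begin{equation}\label{e:bc}
 y=z=0\quad\text{on }\de\gS.
\end{equation}

Let $T_m$ be the $m$th Newton tensor of $S$. It is divergence free, and
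$\de\gs_{m+1}/\de S=T_m$; see \cite{Reilly}. If $S>0$, then
$H_m^2\geq H_{m-1}H_{m+1}$ for $1\leq m\leq n-1$, with equality only at umbilic
points. If $S\geq0$, then
\begin{equation}\label{e:range}
 \gk_{\min}H_m\leq H_{m+1}\leq\gk_{\max}H_m,\qquad 0\leq m\leq n-1,
\end{equation}
where $\gk_{\min}$ and $\gk_{\max}$ are the minimum and the maximum of the
principal curvatures over $\gS$.

Let $N$ be the outer normal of $B$. Let $\mu$ and $\bar\nu$ be the outer conormals
of $\de\gS$ in $\gS$ and in $D$, respectively. Thus
\begin{equation}\label{e:frame}
 \nu=\sin\theta\,\bar\nu-\cos\theta\,N,\qquad \mu=\cos\theta\,\bar\nu+\sin\theta\,N.
\end{equation}

\begin{lemma}\label{l:bdy}
Along $\de\gS$, the vector $\mu$ is a principal direction, and the tangential part
of $S$ is $L_\theta$. Consequently,
$$T_m\mu=\gs_m(L_\theta)\mu,\qquad
\gs_m=\gs_m(L_\theta)+h_{\mu\mu}\,\gs_{m-1}(L_\theta).$$
\end{lemma}

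\begin{proof}
Differentiate $\ip\nu N=-\cos\theta$ along a vector $w$ tangent to $\de\gS$. Since
$\gra_wN=\gk_0w$, we get $\sin\theta\,h(w,\mu)=0$. The formula for the tangential
part follows from (\ref{e:frame}).
\end{proof}

The next lemma provides the axis $e$.

\begin{lemma}\label{l:position}
Let $\gS$ be a convex capillary hypersurface which is not totally geodesic.

(a) We have $u\leq0$ on $\gS$. There is a direction $e$, pointing to an interior
point of $D$, such that $V>0$ on $D$. For every such $e$, we have $V>0$ and $U>0$
on $\gS$.

(b) There is a point of $\gS$ where $S>0$.
\end{lemma}

\begin{proof}
We use the projective model $x/x_0$, in which $B$ is a round ball and geodesics
are straight.

(a) By (\ref{e:frame}) and $\theta\leq\frac\pi2$, the vector $\bar\nu$ is a
nonnegative combination of $\nu$ and $N$. Hence at each point of $\de\gS$, the
hyperplane with normal $\bar\nu$ supports $\overline\Omega$. This hyperplane passes
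through $o$. Let $\mathcal C$ be the open convex cone over $\Omega$ with vertex
$o$. The connected set $\mathcal C\cap\de B$ misses $\de D$ and contains the
interior of $D$, so it equals the interior of $D$. Therefore the radial segment
from any point of $\overline\Omega\setminus\{o\}$ out to $\de B$ lies in
$\overline\Omega$. This gives $u\leq0$.

Suppose $\overline{\mathcal C}$ contains a line. Then it equals its tangent cone at
a point of $\de\gS$ on that line. As $\de\gS$ is smooth, $\overline{\mathcal C}$ is
a half-space. So $\Omega$ is a half ball and $\gS$ is totally geodesic, which was
excluded. Hence $D$ is a convex subset of an open hemisphere of $\de B$. Moreover
$o\notin\overline\Omega$, since otherwise
$\overline\Omega=\overline{\mathcal C}\cap\overline B$ and $\gS$ has a vertex at
$o$.

The circumcenter of $D$ in $\de B$ lies in $D$. A nearby interior point of $D$
gives a direction $e$ with $V>0$ on $D$. For any $e$ as in the statement, $V>0$ on
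$\overline\Omega$, because $\overline\Omega\subset\overline{\mathcal C}\setminus\{o\}$.

A tangent hyperplane of $\gS$ supports $\overline\Omega$ and is transversal to
$\de B$. So it leaves the interior of $D$ strictly on its inner side. For the
point of $\de B$ in the direction $e$, this says that $\cn(R)u-\sn(R)v>0$. In
particular $v<0$. By (\ref{e:q}) and $V\leq\sn(r)$,
$$U=V\big(\cn(R)u-\sn(R)v\big)-v\big(q-\sn(R)V\big)>0.$$

(b) Suppose first that $\overline\Omega$ is larger than the convex hull of $D$.
Then some Euclidean ball contains $D$ but not $\overline\Omega$. The point of
$\overline\Omega$ farthest from its center is an interior point of $\gS$, and
$S>0$ there.

Suppose now that $\overline\Omega$ is the convex hull of $D$. The tangent
hyperplane at an interior point of $\gS$ then contains a segment from that point
to a point of $\de\gS$. At the endpoint, the normal of the hyperplane is a
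nonnegative combination of $\nu$ and $N$. The segment is transversal to $\de B$,
so this normal is $\nu$. Since $-u$ is $\sn$ of the distance from $o$ to the
tangent hyperplane, we get $u\equiv-\beta$ on $\gS$. Thus all tangent hyperplanes
have the same distance from $o$, and they separate $o$ from $\Omega$. That
distance is the distance from $o$ to its nearest point in $\overline\Omega$, and
it is positive. Each tangent hyperplane must therefore have this nearest point as
its foot point. So they all coincide, and $\gS$ is totally geodesic, a
contradiction.
\end{proof}

If $S>0$ on a capillary hypersurface, then $\overline\Omega$ is connected and
locally convex. So it is convex by Tietze's theorem, and Lemma~\ref{l:position}
applies.

We close this section with a criterion for convex graphs. Let
$\Pi=\R^n\times\{0\}\subset\R^{n+1}$.

\begin{lemma}\label{l:graph}
Let $\gS$ be a compact connected $n$-manifold with connected boundary, and let
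$Y:\gS\to\R^{n+1}$ be an immersion with $Y(\de\gS)\subset\Pi$. Suppose $Y$ has a
normal field $\xi=(\xi',\zeta)$ such that $\zeta<0$, the form $\ip{d\xi}{dY}$ is
positive definite, and $\xi'/|\xi'|:\de\gS\to\mathbb S^{n-1}$ is a diffeomorphism.
Then $Y$ embeds $\gS$ as the graph of a strictly convex function, defined on a
convex body $G\subset\R^n$ and vanishing on $\de G$.
\end{lemma}

\begin{proof}
The closed hypersurface $Y|_{\de\gS}$ of $\Pi$ has positive definite second
fundamental form and a bijective Gauss map. By Hadamard's theorem it is embedded
and bounds a convex body $G$. Since $\zeta\neq0$, the projection $Y':\gS\to\R^n$
is a local diffeomorphism. The number of preimages of a point off $\de G$ is
therefore its winding number, which is one inside $G$ and zero outside. The image
of the interior of $\gS$ is open, so it does not meet $\de G$. Hence $Y'$ is a
diffeomorphism onto $G$. The graph function has positive definite Hessian because
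$\ip{d\xi}{dY}>0$ and $\zeta<0$.
\end{proof}

\section{Functionals $W_k$}\label{s:variation}

\begin{proof}[Proof of Theorem~\ref{t:variation}]
Write the velocity as $f\nu+\eta$ with $\eta$ tangent to $\gS$. On $\de\gS$ it is
tangent to $\de B$. By (\ref{e:frame}), $\ip\eta\mu=f\cot\theta$, and $\de\gS$
moves in $\de B$ with normal speed $\psi=f/\sin\theta$. The normal varies by
$-\gra^\gS f+S\eta$. Differentiating $\ip\nu N=-\cos\theta$ in $t$ and using
Lemma~\ref{l:bdy}, we obtain the Robin condition
\begin{equation}\label{e:robin}
 \de_\mu f=\Big(\frac{\gk_0}{\sin\theta}+\cot\theta\,h_{\mu\mu}\Big)f.
\end{equation}

Under the normal part of the motion, $S'=-(\gra^\gS)^2f-f(S^2+c)$. Since $T_{m-1}$
is divergence free, integration by parts gives Reilly's formula \cite{Reilly} with
a boundary term:
\begin{align}
 \Big(\int_\gS\gs_m\Big)'={}&\int_\gS\big((m+1)\gs_{m+1}-c(n-m+1)\gs_{m-1}\big)f\notag\\
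 &+\oint_{\de\gS}\big(\gs_m\ip\eta\mu-\ip{T_{m-1}\mu}{\gra^\gS f}\big).\label{e:reilly}
\end{align}
We insert Lemma~\ref{l:bdy} and (\ref{e:robin}) into the last integrand. The two
terms containing $h_{\mu\mu}$ cancel, and what remains is
$$\big(\cos\theta\,\gs_m(L_\theta)-\gk_0\,\gs_{m-1}(L_\theta)\big)\psi
=-\sum_i a_{m,i}\,\gs_i(L)\,\psi.$$

Now apply (\ref{e:reilly}) to the closed hypersurface $\de\gS$ of the sphere
$\de B$, whose curvature is $c+\gk_0^2$. By (\ref{e:Q}) and induction,
$Q_i'=\oint\gs_i(L)\psi$. Thus the variation of $\sum a_{m,i}Q_i$ cancels the
boundary term in (\ref{e:reilly}). Since $W_0'=\int f$, the theorem follows from
(\ref{e:W}) by induction on $k$.
\end{proof}

\begin{lemma}\label{l:caps}
For each $l$, the function $\tau\mapsto W_l(C_\tau)$ is strictly decreasing on
$[0,\infty)$.
\end{lemma}

\begin{proof}
For the cap $C_\tau$, the set $D$ is a geodesic ball in $\de B$ with
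$\sin\theta\,L=(\tau+\gk_0\cos\theta)I$. Let $e$ point to its center and let
$\tau>0$. Then $U>0$ by Lemma~\ref{l:position}. By (\ref{e:id2})--(\ref{e:q}), the
symmetric part of $\gra X$ is $Vg$, and $\ip X{\gra\rho}=Vy$. So $X$ is conformal
and tangent to $\de B$, and the flow of $-X$ maps caps with axis $e$ to caps with
axis $e$. Its normal speed is $-U<0$. Therefore $D$ shrinks, $\tau$ increases, and
$W_l$ strictly decreases by Theorem~\ref{t:variation}. The endpoint $\tau=0$ is
included by continuity.
\end{proof}

\section{Weighted Curvature Integrals}\label{s:mixed}

In this section, we prove Theorem~\ref{t:mixed}. Consider the map
$$\Psi=(x',y):M\to\R^{n+1}.$$
It sends $\de B$ into $\Pi$. By (\ref{e:id3}), the Gram determinant of its
components is $|x|^2-|x'|^2=V^2$. Hence $|\det d\Psi|=V$ on $\{V>0\}$. It is also
injective there, because $y$ determines $|x|$.

Given an immersed hypersurface $P:\gS\to\{V>0\}$ with unit normal $\nu$, let
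$\nu'=dx'(\nu)$ and define
$$Y=(x',y),\qquad Z=(\nu',z),\qquad \xi=(\xi',\zeta)=(V\nu'-vx',\,\zeta).$$
Thus $Y=\Psi\circ P$, and $Z$ differs from $d\Psi(\nu)$ by a constant vector. By
(\ref{e:bc}), both $Y$ and $Z$ map the boundary of a capillary hypersurface into
$\Pi$.

\begin{lemma}\label{l:YZ}
(a) $dZ=dY\circ S$ and $dv=dV\circ S$.

(b) $\xi$ is normal to $Y$, and $\xi\,dA$ is the vector area element of $Y$, where
$dA$ is the area element of $P$.

(c) $\ip\xi Y=U$ and $\ip\xi Z=V_\theta$.

(d) $\ip{d\xi}{dY}=Vh-vg$.
\end{lemma}

\begin{proof}
(a) If $\gra^2\phi$ is a multiple of $g$, then $d(\phi_\nu)=d\phi\circ S$ on $\gS$.
By (\ref{e:id2}), this applies to $x_i$ and to $\rho$.

(b) Let $\nu_i=(x_i)_\nu$. The expression $V\nu_i-vx_i$ vanishes for $i=n+1$. So
by (\ref{e:id1}),
$$\sum_{j\leq n}\xi_j\gra x_j=V(\nu-cu\gra\rho)-vx_0\gra\rho=V\nu-\zeta\gra\rho.$$
That is, $\ip\xi{d\Psi(w)}=V\ip\nu w$ for every vector $w$. Since
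$|\det d\Psi|=V$, this proves (b).

(c) The last identity gives $\ip\xi Z=V+\beta\zeta$. By (\ref{e:id1}), we have
$\ip{\xi'}{x'}=Vx_0u-v|x|^2$. Adding $\zeta y$ and using (\ref{e:q}) and
$x_0+cy=\cn(R)$, we get $\ip\xi Y=\cn(R)uV-qv=U$.

(d) By (b), $\ip{d\xi}{dY}=-\ip\xi{(\gra^\gS)^2Y}$. Using (\ref{e:id2}), this equals
\begin{equation*}
Vh-\big(x_0\zeta-c\ip{\xi'}{x'}\big)g=Vh-v\big(x_0^2+c|x|^2\big)g=Vh-vg.\qedhere
\end{equation*}
\end{proof}

The deformation in Section~\ref{s:main} produces immersions, so we describe the
class to be used without assuming embeddedness.

\begin{definition}\label{d:adapted}
Let $\gS$ be compact and connected, with connected boundary. An immersion
$P:\gS\to\overline B$ with unit normal $\nu$ is called \emph{adapted} if

(A1) $y=z=0$ on $\de\gS$;

(A2) $S\geq0$, $V>0$, $U>0$ and $u\leq0$ on $\gS$;

(A3) $\xi'/|\xi'|:\de\gS\to\mathbb S^{n-1}$ is a diffeomorphism.
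\end{definition}

By (\ref{e:U}), condition (A2) implies
\begin{equation}\label{e:signs}
 v<0,\qquad\zeta<0,\qquad Vh-vg>0.
\end{equation}
Suppose (A1) and (A2) hold. On $\de\gS$ we have $\ip{\xi'}{x'}=U>0$, so
$\xi'\neq0$. The map in (A3) is the Gauss map of $Y|_{\de\gS}$ in $\Pi$, and it is
a covering by Lemma~\ref{l:YZ}(d). Thus (A3) only says that this covering has one
sheet. This is the case when $P$ is an embedding. By Lemma~\ref{l:position}, every
convex capillary hypersurface which is not totally geodesic is therefore adapted
for some $e$.

Theorem~\ref{t:mixed} is now a consequence of the following.

\begin{proposition}\label{p:mixed}
Let $P$ be adapted. Then $P$ embeds $\gS$ as a capillary hypersurface, and
$y,z\leq0$ on $\gS$. If $S>0$, then (\ref{e:mixed}) and (\ref{e:AF}) hold.
Moreover, in that case there is a positive function $V^*$ on $\gS$ with
$\int V^*H_m=A_{m+1}$ for $0\leq m\leq n$.
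\end{proposition}

\begin{proof}
For $s\geq0$, the map $Y+sZ$ has differential $dY\circ(I+sS)$ and normal field
$\xi$, and it sends $\de\gS$ into $\Pi$. Its second fundamental form corresponds
to the positive operator $(VS-v)(I+sS)$. By Lemma~\ref{l:graph} it is a convex
graph, and $y+sz<0$ in the interior of $\gS$. Taking $s=0$ shows that $P$ is an
embedding with interior in $B$. Letting $s\to\infty$ gives $z\leq0$.

Now let $S>0$. Then Lemma~\ref{l:graph} applies to $Z$ as well. Let $K_0$, $K_1$
and $K(s)$ be the convex bodies enclosed between $\Pi$ and the graphs $Y$, $Z$ and
$Y+sZ$, respectively. We claim that
$$K(s)=K_0+sK_1.$$
Let $E=(0,\cdots,0,1)$. Every direction is an outer normal of $K_0$ somewhere. So
it is the direction of $\xi(a)$ with $a\in\gS$, or of $\xi(a)+bE$ with
$a\in\de\gS$ and $b>0$, or of $E$. In the first two cases, the support functions
of the three bodies are attained at $Y(a)$, $Z(a)$ and $Y(a)+sZ(a)$. In the last
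case they all vanish. Hence the support functions add, which proves the claim.

The vector area element of $Y+sZ$ is $\det(I+sS)\,\xi\,dA$. The flat face of
$K(s)$ stays in the hyperplane $\Pi$, which contains the origin. So this face
contributes neither to the divergence formula for the volume nor to its first
variation. By Lemma~\ref{l:YZ}(c),
\begin{align*}
 (n+1)|K(s)|&=\int_\gS(U+sV_\theta)\det(I+sS),\\
 \frac d{ds}|K(s)|&=\int_\gS V_\theta\det(I+sS).
\end{align*}
On the other hand,
$$(n+1)|K(s)|=\sum_m\binom{n+1}mA_ms^m,\qquad \det(I+sS)=\sum_m\binom nmH_ms^m.$$
Comparing coefficients in $\frac d{ds}|K(s)|$ and in
$(n+1)|K(s)|-s\frac d{ds}|K(s)|$ gives (\ref{e:mixed}). Inequality (\ref{e:AF}) is
the classical Alexandrov-Fenchel inequality \cite[Theorem~7.3.1]{Schneider},
applied to $K_0$ and $K_1$.

Finally, let $Z_0\in\Pi$ be a relative interior point of the flat face of $K_1$.
Then $V^*=\ip\xi{Z-Z_0}$ is positive. Replacing $Z$ by $Z-Z_0$ translates $K_1$
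along $\Pi$ and does not change the mixed volumes. The same computation therefore
gives $\int V^*H_m=A_{m+1}$.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:mink}}\label{s:main}

Fix $0\leq l\leq n-1$. Let $\gS$ be a convex capillary hypersurface which is not
totally geodesic, and choose $e$ as in Lemma~\ref{l:position}. The proof of
Theorem~\ref{t:main} rests on two propositions.

\begin{proposition}\label{p:exist}
There is a smooth family $\gS_t$, $0\leq t<\infty$, of adapted hypersurfaces with
$\gS_0=\gS$ and with normal speed
\begin{equation}\label{e:speed}
 f=V_\theta-\gl(t)\,U,\qquad \gl(t)=\frac{\int_{\gS_t}UH_{l+1}}{\int_{\gS_t}UH_l}.
\end{equation}
For $t>0$ we have $S>0$.
\end{proposition}

\begin{proposition}\label{p:conv}
As $t\to\infty$, the position and the normal of $\gS_t$ converge in $C^1(\gS)$ to
those of a cap $C_\tau$ with $\tau>0$.
\end{proposition}

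\subsection{The deformation}\label{subs:exist}

For a parameter $\gl$, let $p=\beta x_0+\gl q$. This is an affine function of
$\rho$, and we denote its slope by $p'$. By (\ref{e:id1}) and (\ref{e:q}),
\begin{equation}\label{e:p}
 cp+p'x_0=\gl,\qquad px_0-p'|x|^2=\beta-\gl y.
\end{equation}
Let $J=p\gra V-V\gra p$. By (\ref{e:id2}) and (\ref{e:p}),
\begin{equation}\label{e:J}
 \gra_wJ=dp(w)\gra V-dV(w)\gra p-\gl Vw.
\end{equation}
Consider the following system for a point $P$ and a unit vector $\nu$ at $P$:
\begin{equation}\label{e:ode}
 \left\{\begin{array}{l}
 \dot P=V\nu+J,\\[2pt]
 \gra_t\nu=v\nu-(1-p_\nu)\gra V-v\gra p.
 \end{array}\right.
\end{equation}
The right side of the second equation is orthogonal to $\nu$. So (\ref{e:ode})
defines a vector field on the unit tangent bundle of $M$. Note that
\begin{equation}\label{e:f}
 \ip{\dot P}\nu=(1-p_\nu)V+pv=V_\theta-\gl U.
\end{equation}

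\begin{lemma}\label{l:evol}
Let $\gl(t)$ be continuous, and move each point of $\gS$, together with its normal,
by (\ref{e:ode}). As long as $P$ is an immersion and $V>0$, the vector $\nu$ is
its normal, and
\begin{gather}
 \dot Y=V(Z-\gl Y),\qquad\dot Z=v(Z-\gl Y),\label{e:evYZ}\\
 \dot V=(v-\gl V)V+p,\qquad\dot U=(v-\gl V)U+q+\beta u,\label{e:evVU}\\
 \dot g_\gS=2V(h-\gl g_\gS),\qquad\dot S=(VS-v)(\gl-S),\label{e:evS}
\end{gather}
where $g_\gS$ is the induced metric.
\end{lemma}

\begin{proof}
Let $w$ be the derivative of $P$ along a fixed tangent vector of $\gS$. Then
$$\gra_tw=dV(w)\nu+V\gra_w\nu+\gra_wJ.$$
By (\ref{e:J}) and (\ref{e:ode}), $\frac d{dt}\ip w\nu=(v-\gl V)\ip w\nu$. So $\nu$
remains normal. Taking the inner product of $\gra_tw$ with $w$ gives the formula
for $\dot g_\gS$.

Let $\phi$ be one of $x_1,\cdots,x_n,y$. By (\ref{e:id2}) and (\ref{e:id3}), we have
$\gra^2\phi=\phi^*g$ and $\ip{\gra V}{\gra\phi}=V\phi^*$, where $\phi^*=-cx_j$ or
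$\phi^*=x_0$. Using (\ref{e:ode}) and (\ref{e:f}), we find
\begin{equation}\label{e:phi}
 \dot\phi=V\gamma,\qquad\frac d{dt}\phi_\nu=v\gamma,\qquad\text{where }
 \gamma=\phi_\nu+p\phi^*-\ip{\gra p}{\gra\phi}.
\end{equation}
By (\ref{e:p}), $\gamma=\nu_j-\gl x_j$ for $\phi=x_j$, and $\gamma=z-\gl y$ for
$\phi=y$. This is (\ref{e:evYZ}).

For $\phi=V$ we have instead $|\gra V|^2=1-cV^2$. The same computation gives
$$\dot V=(v-\gl V)V+p,\qquad\dot v=(v-\gl V)v-(1-p_\nu).$$
Now $U=Vq_\nu-qv$, and $q$ is an affine function of $y$. By (\ref{e:phi}), the
terms containing the time derivatives of $q$ and $q_\nu$ cancel. Hence
$$\dot U=(v-\gl V)U+q+pq_\nu-qp_\nu.$$
By (\ref{e:q}), $pq_\nu-qp_\nu=\beta u(\cn(R)x_0+cq)=\beta u$. This proves
(\ref{e:evVU}).

Finally, differentiate (\ref{e:evYZ}) along $\gS$ and use Lemma~\ref{l:YZ}(a):
\begin{equation}\label{e:dYZ}
\begin{aligned}
 d\dot Y&=(Z-\gl Y)\,dV+V\,dY\circ(S-\gl),\\
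 d\dot Z&=(Z-\gl Y)\,dV\circ S+v\,dY\circ(S-\gl).
\end{aligned}
\end{equation}
The time derivative of $dZ=dY\circ S$ is $d\dot Z=d\dot Y\circ S+dY\circ\dot S$.
Since $dY$ is injective, the formula for $\dot S$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
The integrals in (\ref{e:speed}) are integrals of fixed $n$-forms on the unit
tangent bundle, pulled back by $(P,\nu)$. They are positive at $t=0$ by
Lemma~\ref{l:position}. Thus (\ref{e:ode}), with $\gl$ given by (\ref{e:speed}), is
a smooth ordinary differential equation in the space of $C^1$ maps $(P,\nu)$, and
it has a short time solution. The solution is smooth, being the image of the
initial data under a smooth flow. By (\ref{e:evYZ}), condition (A1) is preserved.

Let $[0,T)$ be the maximal interval on which the solution exists, $P$ is an
immersion, and $\gl$, $V$, $U$ and $-v$ are positive.

(1) The conditions (A1)--(A3) hold on $[0,T)$.

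By (\ref{e:evYZ}), at each point of $\gS$,
$$\dot y=-\gl Vy+Vz,\qquad\dot z=-\gl vy+vz.$$
The off-diagonal coefficients $V$ and $-\gl v$ are positive. So the inequalities
$y\leq0$ and $z\leq0$, which hold initially by Proposition~\ref{p:mixed}, are
preserved. Thus $P(\gS)\subset\overline B$ and $u\leq-\beta\leq0$.

At a fixed point of $\gS$, the equation for $S$ in (\ref{e:evS}) is polynomial in
$S$. So the eigenvectors do not change, and each principal curvature solves
\begin{equation}\label{e:kappa}
 \dot\gk=(V\gk-v)(\gl-\gk).
\end{equation}
The right side is positive at $\gk=0$. Hence $S>0$ for $t>0$, and (A2) holds. The
number of sheets of the covering in (A3) is constant in $t$, so (A3) holds too.

(2) $T=\infty$.

By (\ref{e:range}) and $U>0$, we have
\begin{equation}\label{e:lambda}
 \gk_{\min}(t)\leq\gl(t)\leq\gk_{\max}(t).
\end{equation}
It follows from (\ref{e:kappa}) that $\gk_{\max}$ is nonincreasing and
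$\gk_{\min}$ is nondecreasing. So for any $t_0\in(0,T)$, both $S$ and $\gl$ are
bounded between positive constants on $[t_0,T)$.

We have $p>0$ on $\overline B$. Also, by (\ref{e:q}) and $|u|\leq\sn(r)$,
$$q+\beta u\geq(1-\cos\theta)\,q>0.$$
Thus (\ref{e:evVU}) gives $\dot V\geq-CV$ and $\dot U\geq-CU$, while (\ref{e:U})
gives $-v\geq U/q$. By (\ref{e:evS}), $g_\gS$ does not degenerate in finite time.
If $T$ were finite, the solution would therefore extend to $t=T$ with all the
defining conditions intact, and then beyond $T$. Hence $T=\infty$.

By Proposition~\ref{p:mixed}, each $\gS_t$ is an embedded capillary hypersurface.
Its normal speed is given by (\ref{e:f}).
\end{proof}

\subsection{Convergence}\label{subs:conv}

\begin{proof}[Proof of Proposition~\ref{p:conv}]
Let $t\geq1$ and $a=\gk_{\min}(1)>0$. Then $p\geq a\rho(R)$, so
$\dot V\geq a\rho(R)-CV$. Hence $V$ has a positive lower bound independent of $t$.
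Since $v<0$, there is $\delta>0$ such that $V\gk-v\geq\delta$ for all $\gk\geq a$.

By (\ref{e:kappa}) and (\ref{e:lambda}), for almost every $t$,
$$\frac d{dt}(\gk_{\max}-\gk_{\min})
\leq\delta(\gl-\gk_{\max})-\delta(\gl-\gk_{\min})
=-\delta(\gk_{\max}-\gk_{\min}).$$
Hence there is $\tau\geq a$ with
$$|S-\tau I|+|\gl-\tau|\leq Ce^{-\delta t}.$$
By (\ref{e:evS}), the metrics $g_\gS$ converge to a nondegenerate limit. In
particular, $dY$ and $dV$ remain bounded.

Let $G=Z-\tau Y$. By (\ref{e:evYZ}),
$$\dot G=(v-\tau V)\big(G+(\tau-\gl)Y\big),\qquad v-\tau V\leq-\delta.$$
So $G$ decays exponentially, and so does $Z-\gl Y$. By (\ref{e:evYZ}) and
(\ref{e:dYZ}), the maps $Y$ and $Z$ converge in $C^1(\gS)$. Since
$|\det d\Psi|=V$ is bounded from below, $P$ and $\nu$ converge in $C^1(\gS)$ as
well. The limit is an immersion into $\overline B$ which has $S=\tau I$ and
satisfies (\ref{e:bc}). It is therefore a cap $C_\tau$.
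\end{proof}

\subsection{The inequalities}\label{subs:ineq}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The uniqueness of $\tau$ follows from Lemma~\ref{l:caps}. A totally geodesic $\gS$
is a cap $C_0$, so we may assume that $\gS$ is not totally geodesic. Let $\gS_t$ be
the family in Proposition~\ref{p:exist}.

(1) The inequality.

For $t>0$, Proposition~\ref{p:mixed} gives $\gl=A_{l+1}/A_l$. Together with
Theorem~\ref{t:variation}, it also gives
\begin{equation}\label{e:mono}
 \frac d{dt}W_m(\gS_t)=\binom nm\int_{\gS_t}(V_\theta-\gl U)H_m
 =\binom nmA_m\Big(\frac{A_{m+1}}{A_m}-\frac{A_{l+1}}{A_l}\Big).
\end{equation}
By (\ref{e:AF}), the quotients $A_{m+1}/A_m$ are nonincreasing in $m$. Thus $W_l$
is constant along the deformation, and $W_k$ is nonincreasing.

By (\ref{e:Q}), (\ref{e:W}) and Lemma~\ref{l:bdy}, each $W_m$ is continuous under
$C^1$ convergence of $(P,\nu)$. So Proposition~\ref{p:conv} yields a cap $C_\tau$
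with $W_l(\gS)=W_l(C_\tau)$ and $W_k(\gS)\geq W_k(C_\tau)$.

(2) The equality case.

If $\gS$ is a cap, equality holds by the uniqueness of $\tau$. Conversely, suppose
equality holds. Then $W_k(\gS_t)$ is constant. By (\ref{e:mono}), the quotients
$A_{m+1}/A_m$ with $l\leq m\leq k$ all coincide for $t>0$. So $W_{l+1}(\gS_t)$ is
constant too, and it equals $W_{l+1}(C_\tau)$.

Fix $t>0$. Since $S>0$, small perturbations of $\gS_t$ supported in its interior
are convex capillary hypersurfaces. By (1), $\gS_t$ minimizes $W_{l+1}$ among those
with the same $W_l$. By Theorem~\ref{t:variation} and the Lagrange multiplier rule,
$$H_{l+1}=\Lambda H_l$$
for a constant $\Lambda>0$. If $l\leq n-2$, then (\ref{e:mixed}) gives
$$\int U\,\frac{H_{l+2}H_l-H_{l+1}^2}{H_l}=A_{l+2}-\Lambda A_{l+1}
=\int V_\theta\,(H_{l+1}-\Lambda H_l)=0.$$
If $l=n-1$, we use the weight $V^*$ of Proposition~\ref{p:mixed} instead:
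$$\int V^*\,\frac{H_{n-1}^2-H_nH_{n-2}}{H_{n-1}}=A_n-\Lambda A_{n-1}
=\int U\,(H_n-\Lambda H_{n-1})=0.$$
In both cases the weight on the left is positive. By Newton's inequality, every
point of $\gS_t$ is umbilic. Hence $\gS_t$ is a cap. Letting $t\to0$, we conclude
that $\gS$ is a cap.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mink}]
Here $c=0$, $\gk_0=1$ and $Q_1=|\de\gS|$. From (\ref{e:a}),
$$a_{0,0}=-\cos\theta,\qquad a_{1,0}=1+(n-1)\cos^2\theta,\qquad
a_{1,1}=-\sin\theta\cos\theta.$$
So the two quantities in the corollary are $W_1$ and $2W_2$. Now apply
Theorem~\ref{t:main} with $l=1$ and $k=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen09}
Szu-yu Sophie Chen.
\newblock Conformal deformation on manifolds with boundary.
\newblock {\em Geom. Funct. Anal.}, 19, 2009.

\bibitem{GL15}
Pengfei Guan and Junfang Li.
\newblock A mean curvature type flow in space forms.
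\newblock {\em Int. Math. Res. Not.}, 2015.

\bibitem{HWYZ23}
Yingxiang Hu, Yong Wei, Bo Yang, and Tailong Zhou.
\newblock On the mean curvature type flow for convex capillary hypersurfaces in
the ball.
\newblock {\em Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{LWZ26}
Tianci Luo, Yong Wei, and Rong Zhou.
\newblock Alexandrov-Fenchel inequalities for convex domains in the sphere.
\newblock Preprint, arXiv:2609.13829.

\bibitem{MWWX25}
Xinqun Mei, Guofang Wang, Liangjun Weng, and Chao Xia.
\newblock Alexandrov-Fenchel inequalities for convex hypersurfaces in the
half-space with capillary boundary II.
\newblock {\em Math. Z.}, 2025.

\bibitem{Reilly}
Robert C. Reilly.
\newblock Variational properties of functions of the mean curvatures for
hypersurfaces in space forms.
\newblock {\em J. Differential Geom.}, 8, 1973.

\bibitem{SWX22}
Julian Scheuer, Guofang Wang, and Chao Xia.
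\newblock Alexandrov-Fenchel inequalities for convex hypersurfaces with free
boundary in a ball.
\newblock {\em J. Differential Geom.}, 120, 2022.

\bibitem{Schneider}
Rolf Schneider.
\newblock {\em Convex bodies: the Brunn-Minkowski theory}.
\newblock Cambridge University Press, second edition, 2014.

\bibitem{WX19}
Guofang Wang and Chao Xia.
\newblock Uniqueness of stable capillary hypersurfaces in a ball.
\newblock {\em Math. Ann.}, 374, 2019.

\bibitem{WZ26}
Yong Wei and Xinxiu Zhang.
\newblock Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space.
\newblock Preprint, arXiv:2611.41083.

\bibitem{WeX22}
Liangjun Weng and Chao Xia.
\newblock Alexandrov-Fenchel inequality for convex hypersurfaces with capillary
boundary in a ball.
\newblock {\em Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem{Xia16}
Chao Xia.
\newblock A Minkowski type inequality in space forms.
\newblock {\em Calc. Var. Partial Differential Equations}, 55, 2016.

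\bibitem{Xu26}
Botong Xu.
\newblock Alexandrov-Fenchel inequalities for weighted curvature integrals in
space forms.
\newblock Preprint, arXiv:2610.40087.

\end{thebibliography}
\end{document}
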